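\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{hypL}{Hypothesis L}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Qb}{\overline{\mathbf Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\bx}{\mathbf x}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\corank}{corank}

\title{Iwasawa theory for Artin representations\\ with arbitrary local conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

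Let $p$ be any prime, let $E=\Qb_p$, and fix an embedding $\Qb\subset E$. This singles out a decomposition group $G_p\subset G_\Q$. Let $K/\Q$ be a finite Galois extension with group $\Delta$, and let $V$ be a $d$-dimensional representation of $\Delta$ over $E$. Fix a complex conjugation $c$, and write $V^\pm$ for its eigenspaces and $d^\pm$ for their dimensions. Finally, let $W$ be any $G_p$-stable subspace of $V$, and put $w=\dim W$.

The pair $(V,W)$ descends to a finite extension $\cF$ of $\Q_p$, with ring of integers $\cO$. Choose a $\Delta$-stable lattice $T$. Let $D=T\otimes\cF/\cO$, and let $D'$ be the quotient of $D$ by the image of $W$. With $I_\ell$ denoting an inertia group, set
\[
S_W(\Q)=\ker\Big(H^1(\Q,D)\longrightarrow \prod_{\ell\ne p}H^1(I_\ell,D)\times H^1(I_p,D')\Big).
\]
For an algebraic extension $L/\Q$ one defines $S_W(L)$ in the same way, using the conjugates of $W$ at the primes above $p$. Let $\Q_\infty=\bigcup\Q_n$ be the cyclotomic $\Z_p$-extension, $\Gamma$ its Galois group, and $\Lambda=\cO[[\Gamma]]$. We study the number
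\[
r(V,W)=\corank_\Lambda S_W(\Q_\infty),
\]
which does not depend on $\cF$ or $T$.

Greenberg and Vatsal \cite{GV} take $V$ irreducible and nontrivial and impose their Hypothesis~A. It requires that $p\nmid|\Delta|$, that $d^+=1$, and that $W$ be a line whose character occurs only once in $V|_{G_p}$. They prove that every $S_W(\Q_n)$ is finite and deduce that $r(V,W)=0$. By duality they obtain the same vanishing in the analogous case with $d^-=1$.

Maksoud \cite[Th\'eor\`eme A]{M1} proved that $r(V,W)=0$ when $p$ is odd, $V$ is irreducible, $w=d^+$, $V/W$ is unramified, and $W$ is \emph{defined over $\Qb$}. His proof is unconditional for $d^+=1$ and otherwise uses the weak $p$-adic Schanuel conjecture. In \cite{M2}, for $V$ unramified at $p$, he allows every $W$ of dimension $d^+$. He shows that $r(V,W)=0$ is equivalent to the nonvanishing of one regulator in an infinite sequence, and that this holds for at least one $W$.

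If $W$ and $V/W$ have a common constituent, then $W$ moves in a continuous family and need not be defined over $\Qb$. This happens for weight one forms with scalar Frobenius at $p$; see \cite{DM,BMP}. The groups $S_W(\Q_n)$ can then be infinite (remark \ref{rem:infinite}), so the method of \cite{GV,M1} does not apply. Our first result shows that the conclusion over $\Q_\infty$ survives.

\begin{theorem}\label{T1}
Suppose that $V$ is irreducible and that one of $d^+$, $d^-$, $w$, $d-w$ is at most $1$. Then $r(V,W)=\max(0,w-d^+)$. In particular, if $\min(d^+,d^-)\le1$, then $S_W(\Q_\infty)$ is $\Lambda$-cotorsion for every prime $p$ and every $G_p$-stable subspace $W$ of dimension $d^+$.
\end{theorem}

This removes the first and third parts of Hypothesis A, and covers all irreducible $V$ with $d\le3$. To remove the remaining part, and irreducibility as well, we define
\[
\delta(V,W)=\min_{x\in E[\Delta]^\times}\dim\big(W\cap xV^-\big).
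\]
If $V$ is irreducible, then $\delta(V,W)=\max(0,w-d^+)$. We will see that $r\ge\delta$ always. The next result gives equality after a twist, with no hypothesis at all.

\begin{theorem}\label{T2}
For every Artin representation $V$ and every $p$, there are infinitely many even Dirichlet characters $\eta$ such that
\[
r(V\otimes\eta,\,W\otimes\eta)=\delta(V,W)
\]
for all $G_p$-stable subspaces $W$ simultaneously.
\end{theorem}

The proof uses no transcendence theory. To dispense with the twist we need the weak $p$-adic Schanuel conjecture.

\begin{hypL}
If the $p$-adic logarithms of finitely many nonzero algebraic numbers are linearly independent over $\Q$, then they are algebraically independent over $\Q$.
\end{hypL}

A proof of this statement was announced by OpenAI in 2026; see \cite[\S3]{Sh}. We have not checked that proof, and we keep the statement as an explicit hypothesis. With it, Maksoud's theorem covers irreducible $V$ and algebraic $W$. The following theorem covers every pair.

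\begin{theorem}\label{T3}
Assume Hypothesis L. Then $r(V,W)=\delta(V,W)$ for all $V$ and $W$. In particular, $S_W(\Q_\infty)$ is $\Lambda$-cotorsion whenever $V$ is irreducible and $w=d^+$.
\end{theorem}

At finite levels we obtain a sharp bound for the number of exceptional characters of $\Gamma$ (proposition \ref{prop:count}). For reducible $V$ one might expect $\delta(V,W)$ to equal
\[
h(V,W)=\max_{U}\big(\dim(W\cap U)-d^+(U)\big),
\]
where $U$ runs over the subrepresentations of $V$. This is true if $V$ is multiplicity free, but false in general (remark \ref{rem:skew}). The discrepancy disappears in non-abelian towers.

Let $L\supset\Q_\infty$ be a finitely ramified Galois extension of $\Q$ whose group $G$ is a $p$-adic Lie group. For an open uniform normal subgroup $H$, let $r_L(V,W)$ be the $\cO[[H]]$-corank of $S_W(L)$ divided by $[G:H]$.

\begin{theorem}\label{T4}
Assume Hypothesis L, and suppose that the Lie algebra of $G$ is not abelian. Let $V$ and $W$ be arbitrary.

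{\rm(a)} If $L$ is totally real, then $r_L(V,W)=h(V,W)$.

{\rm(b)} If the conjugacy class of $c$ in $G$ is infinite, then
\[
r_L(V,W)=\max_U\big(\dim(W\cap U)-\tfrac12\dim U\big),
\]
where $U$ again runs over the subrepresentations of $V$.
\end{theorem}

Part (b) applies to $\Q(\mu_{p^\infty},2^{1/p^\infty})$ and to the $p$-power division field of a non-CM elliptic curve over $\Q$. It shows that the Selmer group of a weight one cusp form is cotorsion over these fields, for every choice of line $W$.

Theorems \ref{T1} and \ref{T2} are unconditional. We do not know how to prove theorem \ref{T3} without Hypothesis L. For irreducible $V$ the first case left open is $d=4$, $d^+=w=2$, where one needs the nonvanishing of a $2\times2$ determinant of logarithms.

\section{Galois cohomology and logarithms of units}

The descriptions in this section are essentially known (compare \cite{Gr,GV,M1,M2}), but we need them without restrictions. Let $\Sigma$ be a finite set containing $p$, $\infty$ and the primes ramified in $K$, and put $G_\Sigma=\Gal(\Q_\Sigma/\Q)$. Cohomology over $E$ is obtained by extending scalars from $\cF$, which we enlarge when necessary. For a character $\chi$, we write $V\chi$ for $V\otimes\chi$. It has the same underlying space as $V$, and we still write $W$ for the subspace $W\otimes\chi$.

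Let $s(V,W)$ be the $\cO$-corank of $S_W(\Q)$. We have $H^1(\Q,V)=\Hom_\Delta(G_K,V)$, and all these classes are unramified outside $p$. So $s(V,W)$ is the dimension of the space of classes whose image in $H^1(\Q_p,V/W)$ is unramified. For $L/\Q$ finite and Galois, Shapiro's lemma gives
\begin{equation}\label{eq:shapiro}
\corank_\cO S_W(L)=\sum_\sigma\dim\sigma\cdot s(V\otimes\sigma,W\otimes\sigma),
\end{equation}
where $\sigma$ runs over the irreducible representations of $\Gal(L/\Q)$.

Let $M$ be a representation of a finite group $\Gal(\cK/\Q_p)$. Local class field theory views $x\in H^1(\Q_p,M)$ as an equivariant homomorphism $\cK^\times\to M$. The map $u\mapsto\sum_g\log_p(g^{-1}u)\,g$ identifies the principal units of $\cK$, tensored over $\Z_p$ with $E$, with the regular representation. Hence there is a unique $\nu(x)\in M$ such that
\[
x(u)=\sum_{g}\log_p(g^{-1}u)\,g\,\nu(x)\qquad\text{for all units }u .
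\]
The map $\nu:H^1(\Q_p,M)\to M$ is functorial in $M$ and independent of $\cK$. Its kernel consists of the unramified classes. It is an isomorphism if $M^{G_p}=0$.

Let $\mathcal E$ be the group of all algebraic units, tensored with $\Qb$. Extend $\log_p$ linearly to $\mathcal E\otimes_{\Qb}E$, and define
\[
Z(V)=\{v\in V:\ \log_p\Phi(v)=0\text{ for all }\Phi\in\Hom_{G_\Q}(V,\mathcal E\otimes_{\Qb}E)\}.
\]

\begin{proposition}\label{prop:Z}
The map $x\mapsto\nu(x_p)$ is an isomorphism from $H^1(\Q,V)$ to $Z(V)$, and $s(V,W)=\dim(W\cap Z(V))$.
\end{proposition}

\begin{proof}
By class field theory and the finiteness of the class number, $H^1(\Q,V)$ is the space of equivariant homomorphisms from the semilocal units of $K$ at $p$ to $V$ which kill the global units. The semilocal units are induced from one completion. So an equivariant homomorphism is given by a vector $v=\nu(x_p)$, and its value on a global unit $u$ is $\sum_{g\in\Delta}\log_p(g^{-1}u)\,gv$.

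Applying $f\in V^*$ to this value gives $\log_p\Phi_{f,u}(v)$, where
\[
\Phi_{f,u}(v)=\sum_g f(gv)\,g^{-1}u .
\]
The maps $\Phi_{f,u}$ span the space of equivariant maps $\Phi$. This proves the first assertion. The second follows from the functoriality of $\nu$ for $V\to V/W$.
\end{proof}

Let $\pi$ be a nontrivial irreducible Artin representation, with a model over $\Qb$ having basis $e_j$. By Dirichlet's unit theorem, $\Hom_{G_\Q}(\pi,\mathcal E)$ has a basis $\Phi_i$ with $d^+(\pi)$ elements. Put
\[
A_\pi=\big(\log_p\Phi_i(e_j)\big),
\]
a $d^+(\pi)\times d(\pi)$ matrix with kernel $Z(\pi)$. As $\pi$ varies, the $\Phi_i(e_j)$ form a basis of $\mathcal E$. The Baker--Brumer theorem \cite{Br} therefore says that the entries of all the $A_\pi$ together are linearly independent over $\Qb$. Under Hypothesis L they are algebraically independent over $\Qb$.

Write $V=\bigoplus V_i\otimes M_i$, with the $V_i$ irreducible and distinct and with trivial action on the $M_i$. Put
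\[
\cG(V)=\prod_i\Gr\big(d^-(V_i),V_i\big),
\]
and identify a point $(Z_i)$ with the subspace $Z=\bigoplus Z_i\otimes M_i$. Then $\cG(V)$ is the orbit of $V^-$ under $E[\Delta]^\times$. So $\delta(V,W)$ is the minimum of $\dim(W\cap Z)$ on $\cG(V)$, and it is attained on a dense open set. Twisting by an even character changes neither $\cG(V)$ nor $\delta(V,W)$. Since $Z(V)=\bigoplus Z(V_i)\otimes M_i$ and $\dim Z(V_i)\ge d^-(V_i)$, we have $s(V,W)\ge\delta(V,W)$.

For a continuous character $\chi:\Gamma\to E^\times$, put
\[
n(\chi)=\dim\ker\big(H^1(G_\Sigma,V\chi)\to H^1(\Q_p,(V/W)\chi)\big).
\]

\begin{proposition}\label{prop:control}
We have $r(V,W)\le n(\chi)$ whenever $(V\chi)^{G_p}=0$, and $r(V,W)=n(\chi)$ for all but finitely many $\chi$. The same statements hold for characters $\varphi$ of finite order with $s(V\varphi,W)$ in place of $n(\varphi)$. In particular, $r(V,W)\ge\delta(V,W)$.
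\end{proposition}

\begin{proof}
Let $S'$ be the kernel of $H^1(\Q_\Sigma/\Q_\infty,D)\to H^1(\Q_{\infty,p},D')$. It is cofinitely generated over $\Lambda$ \cite[Proposition 3]{Gr}. Every prime is finitely decomposed in $\Q_\infty$. Moreover, the local $H^1$ away from $p$ and the unramified $H^1$ at $p$ have finite $\cO$-corank. So $S'$ has $\Lambda$-corank $r(V,W)$. By the structure theorem, the $\cO$-corank of $(S'\chi)^\Gamma$ is at least $r(V,W)$, with equality for all but finitely many $\chi$.

Suppose that $(V\chi)^{G_p}=0$, which excludes only finitely many $\chi$. The groups
\[
H^1\big(\Gamma,H^0(\Q_\infty,D\chi)\big)\quad\text{and}\quad H^1\big(\Gamma,H^0(\Q_{\infty,p},D'\chi)\big)
\]
are then finite, since each has the same corank as the corresponding $H^0(\Gamma,\cdot)$. As $\Gamma$ has cohomological dimension $1$, inflation and restriction show that $(S'\chi)^\Gamma$ has corank $n(\chi)$. If $\chi$ also has finite order, then $H^1(\Q_p,(V/W)\chi)$ has no nonzero unramified classes, so $n(\chi)=s(V\chi,W)$.
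\end{proof}

Write the cyclotomic character as $\omega\kappa$, where $\omega$ is odd of finite order and $\kappa$ is a faithful character of $\Gamma$. Put $V^\vee=V^*\omega$ and $W^\vee=W^\perp$. Then $d^+(V^\vee)=d^-$ and $\dim W^\vee=d-w$.

\begin{proposition}\label{prop:dual}
We have $r(V,W)-r(V^\vee,W^\vee)=w-d^+$.
\end{proposition}

\begin{proof}
Take $j\ge2$ so large that $\kappa^j$ and $\kappa^{1-j}$ avoid the exceptional sets of proposition \ref{prop:control} for the two pairs. The representations $V\kappa^j$ and $V^\vee\kappa^{1-j}$ are Tate dual, and neither has invariants at any finite prime. So their local cohomology vanishes at all $\ell\ne p$. At $p$, the space $H^1(\Q_p,W\kappa^j)$ has dimension $w$, and its annihilator is $H^1(\Q_p,W^\vee\kappa^{1-j})$. In the Greenberg--Wiles formula \cite[(8.7.9)]{NSW}, taken with rational coefficients, the only nonzero terms are therefore $w$ at $p$ and $-d^+$ at $\infty$.
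\end{proof}

\section{Selmer groups over $\Q_\infty$: unconditional results}

We prove theorem \ref{T1} here. We use the following case of a theorem of Roy \cite[Corollary 1]{Roy}, which extends work of Waldschmidt.
\begin{quote}
\emph{Suppose that the entries of an $a\times b$ matrix are $\Qb$-linear combinations of $p$-adic logarithms of algebraic numbers, and are linearly independent over $\Qb$. Then its rank is at least $ab/(a+b)$.}
\end{quote}
This theorem was applied to other Iwasawa-theoretic regulators in \cite{M3}. We apply it to many characters of $\Gamma$ at once.

\begin{proposition}\label{prop:roy}
Suppose that $V$ is irreducible, that $d^+\ge1$, and that $v\in V$ is nonzero. Then $v\in Z(V\varphi)$ for only finitely many characters $\varphi$ of $\Gamma$ of finite order.
\end{proposition}

\begin{proof}
If $V\varphi\cong V\varphi'$, then $(\varphi/\varphi')^d=1$. So each isomorphism class arises from at most $d$ characters. Suppose that $V\varphi_1,\dots,V\varphi_N$ are nontrivial and distinct, and that $v$ lies in each $Z(V\varphi_i)$. Use one basis of a $\Qb$-model of $V$ for all the twists, and stack the matrices $A_{V\varphi_i}$. The result is an $Nd^+\times d$ matrix with linearly independent entries. It kills $v$, so its rank is at most $d-1$. Roy's theorem gives
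\[
\frac{Nd^+d}{Nd^++d}\le d-1,\qquad\text{that is,}\qquad Nd^+\le d(d-1). \qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{T1}]
Put $e=r(V,W)-\max(0,w-d^+)$. By proposition \ref{prop:control}, we have $e\ge0$ and $r(V,W)\le w$. The latter inequality says that $e\le\min(w,d^+)$. If $w$ and $d^+$ are both positive, apply proposition \ref{prop:roy} to a nonzero vector of $W$. It gives $s(V\varphi,W)\le w-1$ for almost all $\varphi$, and so $e\le\min(w,d^+)-1$.

By proposition \ref{prop:dual}, the pairs $(V,W)$ and $(V^\vee,W^\vee)$ have the same $e$. Hence, for every irreducible $V$,
\[
0\le e\le\max\big(0,\ \min(d^+,d^-,w,d-w)-1\big). \qedhere
\]
\end{proof}

\begin{remark}\label{rem:infinite}
The finiteness theorem of \cite{GV} does not extend to all $W$. Suppose that $p$ splits completely in $K$, so that every subspace is $G_p$-stable. Choose any $N\le d^+d^-$ characters $\varphi_i$ of $\Gamma$ of finite order. The $d^+$-dimensional subspaces $W$ meeting a given $d^-$-dimensional subspace of $Z(V\varphi_i)$ nontrivially form a hyperplane section of the Grassmannian. That variety is projective of dimension $d^+d^-$. So there is a $W$ with $s(V\varphi_i,W)\ge1$ for all $i$. For an odd two-dimensional $V$, for instance, the line $W=Z(V)$ makes $S_W(\Q)$ infinite. Nevertheless $S_W(\Q_\infty)$ is cotorsion by theorem \ref{T1}.
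\end{remark}

\section{Twists by Dirichlet characters}

We prove theorem \ref{T2} by showing that the spaces $Z(V\eta)$ satisfy no algebraic relation as $\eta$ varies. Controlling Selmer groups by auxiliary primes is familiar from the work of Mazur and Rubin \cite{MR}. The obstruction used below is an analogue of the tame height pairing of Mazur and Tate \cite{MT}.

Let $V_1,\dots,V_t$ be distinct irreducible representations of $\Delta$. Choose a prime $q\nmid 2p(p-1)|\Delta|$ and a Dirichlet character $\xi$ of order $q$ with $\xi(p)\ne0,1$. Such a $\xi$ exists by Chebotarev's theorem for $\Q(\mu_q,p^{1/q})$. Let $\Psi$ be the set of characters $\xi\psi$, where $\psi$ is even, of $p$-power order, and trivial on $G_p$.

Take an element of $G_p$ on which $\xi$ is nontrivial, and let $g_0$ be its pro-$q$ part. It acts on every $V_i\eta$, $\eta\in\Psi$, by one primitive $q$-th root of unity $\zeta$. It fixes every Galois extension of $\Q$ whose degree is prime to $q$. Since $\zeta-1$ is a $p$-adic unit, no lattice in $V_i\eta$, and no quotient of such a lattice, has nonzero $G_p$-invariants.

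\begin{proposition}\label{prop:dense}
The points $\big(Z(V_i\eta)\big)_i$, for those $\eta\in\Psi$ with $\dim Z(V_i\eta)=d^-(V_i)$ for all $i$, are Zariski dense in $\prod_i\Gr(d^-(V_i),V_i)$.
\end{proposition}

\begin{proof}
Suppose not. Among the tuples $(\dim Z(V_i\eta))_i$ with $\eta\in\Psi$, choose one, $(n_i)$, whose sum is minimal. Let $Y\subset\prod\Gr(n_i,V_i)$ be the Zariski closure of the points $(Z(V_i\eta))_i$ having these dimensions. One of these points, say the one for $\eta_0$, is a smooth point of $Y$. Replace each $V_i$ by $V_i\eta_0$ and enlarge $\Sigma$ accordingly. For $\psi$ as above, $\nu$ identifies $H^1(\Q_p,V_i\psi)=H^1(\Q_p,V_i)$ with $V_i$, independently of $\psi$.

\medskip\noindent\emph{Step 1: a dual class.}
Put $M=\bigoplus V_i^{n_i}$. Let $x\in H^1(G_\Sigma,M)$ be a class whose components form bases of the spaces $H^1(\Q,V_i)$. Let $\widetilde Y\subset M=H^1(\Q_p,M)$ be the union of the subspaces $\bigoplus Z_i^{n_i}$ for $(Z_i)\in Y$. This is a closed cone. Near $x_p$ it is a frame bundle over $Y$, so $x_p$ is a smooth point of it.

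We claim that there are a homogeneous polynomial $f$ of degree $e\ge1$ vanishing on $\widetilde Y$ (possibly $f=0$) and a \emph{nonzero} class $y\in H^1(G_\Sigma,M^*(1))$ such that
\begin{equation}\label{eq:y}
y_v=0\ \text{ for }v\in\Sigma\setminus\{p\},\qquad df_{x_p}=\langle\,\cdot\,,y_p\rangle .
\end{equation}
Here $\langle\ ,\ \rangle$ is the local Tate pairing.

Suppose first that $n_i>d^-(V_i)$ for some $i$. The Euler characteristic formula gives $H^2(G_\Sigma,V_i)\ne0$, while all the local groups $H^2(\Q_v,V_i)$ vanish. By Poitou--Tate duality there is a nonzero, locally trivial class in $H^1(G_\Sigma,V_i^*(1))$. Take it as one component of $y$, with the other components zero, and take $f=0$.

Otherwise $Y$ is a proper subvariety of the product of Grassmannians. Then $\widetilde Y\ne M$, and we can choose $f$ with $df_{x_p}\ne0$. The cone $\widetilde Y$ contains the localization of $H^1(G_\Sigma,M)$, a linear space through $x_p$. So $df_{x_p}$ kills that space, and the Poitou--Tate sequence provides $y$. This proves the claim.

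\medskip\noindent\emph{Step 2: a Galois element.}
Enlarge $\cF$ so that everything is defined over it. Since $g_0-1$ is invertible on $M$ and on $M^*(1)$, we can represent $x$ and $y$ by cocycles vanishing at $g_0$. The class $x\cup y\in H^2(G_\Sigma,\cF(1))$ is locally trivial away from $p$, and hence also at $p$ by reciprocity. This cohomology group injects into the sum of the local ones. So $x\cup y=dz$ for a continuous cochain $z$:
\[
z(gg')=z(g)+gz(g')-\langle x(g),gy(g')\rangle .
\]
Let $\Omega$ be the field generated by $\mu_{p^\infty}$ and the $p$-power roots of the finite primes in $\Sigma$. We claim that some $g\in G_\Sigma$ fixes $\Omega$, acts on $M$ by $\zeta$, and satisfies
\[
x(g)=0,\qquad y(g)=0,\qquad z(g)\ne0 .
\]
The element $g_0$ has all these properties except perhaps the last.

Let $G_1\subset G_\Sigma$ be the kernel of the action on $M\oplus\cF(1)$. On $G_1$, the cocycles $x$ and $y$ are equivariant homomorphisms. The image of $g_0$ in $G_\Sigma/G_1$ is central and acts by a nontrivial scalar on each $V_i$ and $V_i^*(1)$. So restriction to $G_1$ is injective on their first cohomology groups. It follows that $y(G_1)\ne0$. It also follows that $x(G_1)$ spans $M$, because the components of $x$ in each $H^1(\Q,V_i)$ are linearly independent.

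Now $M$ and $M^*(1)$ have no common constituent. So the span of $(x,y)(G_1)$ is $M\oplus M'$ with $M'\ne0$. For $g_1,g_2\in G_1$ and $u=g_1g_2g_1^{-1}g_2^{-1}$, we have $x(u)=0$, $y(u)=0$ and
\[
z(u)=\langle x(g_2),y(g_1)\rangle-\langle x(g_1),y(g_2)\rangle .
\]
We can therefore choose $u$ with $z(u)\ne0$. This $u$ fixes $\Omega$, since $\Omega/\Q(\mu_{p^\infty})$ is abelian. As $z(ug_0)=z(u)+z(g_0)$, one of $g_0$ and $ug_0$ is the required $g$.

Choose stable lattices $T_i\subset V_i$ such that $x$ takes values in $T=\bigoplus T_i^{n_i}$. Multiply $f$, $y$, $z$ by one power of $p$ so that the following hold:
\begin{itemize}
\item $y$ and $z$ take values in $T^*(1)$ and $\cO(1)$;
\item $y$ is a coboundary in $T^*(1)$ at each $v\in\Sigma\setminus\{p\}$;
\item $f$ has coefficients in $\cO$ with respect to a basis of the free module $H^1(\Q_p,T)$.
\end{itemize}

\medskip\noindent\emph{Step 3: lifting $x$.}
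Let $m\ge1$. By Chebotarev's theorem there is a prime $\ell\notin\Sigma$ with a Frobenius element so close to $g$ that:
\begin{itemize}
\item $\ell\equiv1\pmod{p^{m+1}}$, and each finite prime in $\Sigma$ is a $p^m$-th power modulo $\ell$;
\item this Frobenius acts on $M$ by $\zeta$;
\item $y\equiv0$ and $z\equiv z(g)\pmod{p^m}$ at this Frobenius.
\end{itemize}
Let $C$ be the Galois group of the subfield of $\Q(\mu_\ell)$ of degree $p^m$. Every place in $\Sigma$ splits completely in that field. Put $R=\cO[C]$ and $\Sigma'=\Sigma\cup\{\ell\}$.

On $R$-modules $A$, the functor $H^1(G_{\Sigma'},T_i\otimes_\cO A)$ is left exact, because the corresponding $H^0$ vanishes. On finitely generated $A$ it is therefore represented by a finitely generated $R$-module $X_i$, namely the Pontryagin dual of its value on the Pontryagin dual of $R$. If $C$ acts trivially on $A$, then all classes are unramified at $\ell$, by our condition on Frobenius. Thus the coinvariants $(X_i)_C$ form an $\cO$-module of rank $n_i$ which is independent of $m$ and $\ell$.

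Lift a basis of a complement to the torsion in $(X_i)_C$, and let $\beta_i:R^{n_i}\to X_i$ be the resulting map. Fitting ideals commute with base change. Hence there is an $F\in R$ which kills the cokernels of all the $\beta_i$ and has augmentation $p^N$, where $N$ is independent of $m$ and $\ell$.

Let $\psi$ be a character of $C$ with $\psi(F)\ne0$. Then $\beta_i$ induces a surjection from $E^{n_i}$ to the dual of $H^1(\Q,V_i\psi)$. By the minimality of $\sum n_i$, all these surjections are bijective. In particular, $(Z(V_i\psi))_i$ lies in $Y$. Since the characters of $C$ separate the elements of $R$, we also conclude that $F\ker\beta_i=0$.

Consequently $a\mapsto F\beta_i^{-1}(Fa)$ is a well-defined $R$-linear map $X_i\to FR^{n_i}$. On coinvariants it is $p^{2N}$ times the projection onto the free part. So $p^{2N}x$ is the augmentation of a class
\[
\bx\in H^1(G_{\Sigma'},T\otimes R)
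\]
such that $\psi(\bx)=0$ whenever $\psi(F)=0$. Its localization $\bx_p$ lies in $H^1(\Q_p,T)\otimes R$, and $\psi(\bx_p)\in\widetilde Y$ for every character $\psi$ of $C$. Therefore
\begin{equation}\label{eq:f}
f(\bx_p)=0\quad\text{in }R .
\end{equation}

\medskip\noindent\emph{Step 4: reciprocity.}
Choose an isomorphism $\alpha:C\to\Z/p^m$. Map $R$ to $(\cO/p^m)[\epsilon]/(\epsilon^2)$ by $\gamma\mapsto1+\alpha(\gamma)\epsilon$. The image of $\bx$ is represented by a cocycle $p^{2N}x+\epsilon x'$, where $dx'=-p^{2N}\alpha\cup x$. The $\epsilon$-coefficient of (\ref{eq:f}), together with (\ref{eq:y}), gives
\[
p^{2N(e-1)}\langle x'_p,y_p\rangle=0\quad\text{in }\cO/p^m .
\]
Now $x'\cup y-p^{2N}\alpha\cup z$ is a $2$-cocycle of $G_{\Sigma'}$ with values in $(\cO/p^m)(1)$. The sum of its local invariants is zero.

At the places of $\Sigma$ the character $\alpha$ vanishes. So the invariant is $\langle x'_p,y_p\rangle$ at $p$, and zero at the other places of $\Sigma$. At $\ell$ the cocycle $y$ vanishes modulo $p^m$, so $z$ is the unramified homomorphism with value $z(g)$ on Frobenius. Since $\alpha$ is totally ramified there, the invariant at $\ell$ is a unit times $p^{2N}z(g)$.

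We conclude that $p^{2Ne}z(g)\equiv0\pmod{p^m}$. As $m$ is arbitrary, this contradicts $z(g)\ne0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{T2}]
Let $V_i$ be the distinct constituents of $V$, and let $\cG=\cG(V)$. Choose $k>d^2$ characters $\varphi_j$ of $\Gamma$ of finite order such that the $V_i\varphi_j$ are all distinct.

Call $(Z_j)\in\cG^k$ \emph{bad} if some subspace $W\subset V$ satisfies $\dim(W\cap Z_j)>\delta(V,W)$ for all $j$. The set of such pairs $(W,(Z_j))$ is constructible. Its fibre over each $W$ has codimension at least $k$ in $\cG^k$, and $W$ moves in Grassmannians of dimension less than $k$. So the bad points are not Zariski dense.

Apply proposition \ref{prop:dense} to the representations $V_i\varphi_j$. We obtain an even $\eta$ such that $(Z(V\varphi_j\eta))_j$ is a point of $\cG^k$ which is not bad. For every $G_p$-stable $W$ there is then a $j$ with $s(V\eta\varphi_j,W)=\delta(V,W)$. Since $(V\eta\varphi_j)^{G_p}=0$, proposition \ref{prop:control} gives $r(V\eta,W)=\delta(V,W)$. Varying $q$ yields infinitely many $\eta$.
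\end{proof}

\section{Selmer groups over $\Q_\infty$: the general formula}

Fix a model of $V$ over $\Qb$. Let $k\subset E$ be the field generated over $\Qb$ by the ratios of the Pl\"ucker coordinates of $W$, and let $\tau\le w(d-w)$ be its transcendence degree. The point is that a field of finite transcendence degree can interfere with only finitely many of the matrices $A_\pi$.

\begin{proposition}\label{prop:generic}
Assume Hypothesis L. For all but finitely many irreducible Artin representations $\sigma$, we have
\[
s(V\otimes\sigma,W\otimes\sigma)=\delta(V\otimes\sigma,W\otimes\sigma).
\]
\end{proposition}

\begin{proof}
Let $B$ be the set of entries of all the $A_\pi$. Let $B'\subset B$ be a maximal subset that is algebraically independent over $k$. The set $B\setminus B'$ is algebraic over $k(B')$ and algebraically independent over $\Qb(B')$. So it has at most $\tau$ elements.

Let $P$ be the finite set consisting of the trivial representation and those $\pi$ for which $A_\pi$ has an entry outside $B'$. A given $\pi$ occurs in $V\otimes\sigma$ only if $\sigma$ occurs in $V^*\otimes\pi$. So for all but finitely many $\sigma$, no member of $P$ occurs in $V\otimes\sigma$. For such $\sigma$, the space $Z(V\otimes\sigma)$ is a generic point over $k$ of $\cG(V\otimes\sigma)$. The open set on which the intersection with $W\otimes\sigma$ has minimal dimension is defined over $k$, and so contains this point. Now apply proposition \ref{prop:Z}.
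\end{proof}

Theorem \ref{T3} follows by letting $\sigma$ run over the characters of $\Gamma$ and using proposition \ref{prop:control}. For irreducible $V$ we can count the exceptions.

\begin{proposition}\label{prop:count}
Assume Hypothesis L. Let $V$ be irreducible and $w=d^+$. If $\varphi_1,\dots,\varphi_N$ are characters of $\Gamma$ of finite order such that the $V\varphi_i$ are nontrivial and distinct, then
\[
\sum_i s(V\varphi_i,W)^2\le\tau\le d^+d^- .
\]
\end{proposition}

\begin{proof}
Put $s_i=s(V\varphi_i,W)$. The restriction of $A_{V\varphi_i}$ to $W$ is a square matrix with kernel of dimension $s_i$. So $A_{V\varphi_i}$ lies on a subvariety of codimension $s_i^2$ defined over $k$. The entries of the $N$ matrices thus generate a field of transcendence degree at most $\tau+\sum(dd^+-s_i^2)$ over $\Qb$. By Hypothesis L that degree is $Ndd^+$.
\end{proof}

Remark \ref{rem:infinite} shows that the bound $d^+d^-$ is attained. If $V$ is not a character of $\Gamma$, then (\ref{eq:shapiro}) gives $\corank_\cO S_W(\Q_n)\le d\tau$ for all $n$. The case $\tau=0$ is the finiteness statement of \cite{GV,M1}.

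We next compare $\delta$ with $h$. This is an instance of the comparison between the commutative and noncommutative ranks of a matrix of linear forms \cite{FR}. The multiplicity-free case goes back to Lov\'asz \cite{Lo}, and the use of concavity is in the spirit of \cite{DeM}.

\begin{proposition}\label{prop:hall}
Let $m$ be the number of irreducible constituents of $V$, counted with multiplicity. For any subspace $W$,
\[
h(V,W)\le\delta(V,W)\le h(V,W)+3m^2 .
\]
If $V$ is multiplicity free, then $\delta(V,W)=h(V,W)$.
\end{proposition}

\begin{proof}
Each $Z\in\cG(V)$ meets a subrepresentation $U$ in codimension $d^+(U)$. This gives the first inequality.

Write $V=\bigoplus_{i=1}^tV_i\otimes M_i$ and $a_i=d^+(V_i)$. A linear form $\lambda$ on $V_i$ induces a map $\lambda:V\to M_i$. A family $I$ of such forms has \emph{type} $b=(b_i)$ if $b_i$ of them are forms on $V_i$. Let $Z_I$ be their common kernel in $W$, and let $z(b)$ be the least possible value of $\dim Z_I$ for type $b$. Thus $\delta(V,W)=z(a)$. Fix a large finite supply of forms in general position, so that every subfamily attains the minimum for its type. All families below are taken from this supply.

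Let $\one_i$ be the $i$-th unit vector and $\one=\sum\one_i$. Put $e_i(b)=z(b)-z(b+\one_i)$. If $I$ has type $b$, then $e_i(b)$ is the largest rank on $Z_I$ of a form on $V_i$. So $e_i$ is non-increasing in each coordinate, and $0\le\sum_ie_i\le m$. Hence for some $b=a+2j\one$ with $0\le j\le m$, each $e_i$ is constant on the box from $b$ to $b+2\one$. Call this constant $e_i$.

Let the type of $I$ lie between $b$ and $b+\one$. Let $M_{I,i}$ be the sum of the spaces $\lambda(Z_I)$ over all $\lambda\in V_i^*$. We claim that $\dim M_{I,i}=e_i$. Take a form $\lambda_0$ on $V_i$ from the supply, not in $I$. For $\lambda$ in a dense open subset of $V_i^*$, the pair $(\lambda_0,\lambda)$ has rank $2e_i$ on $Z_I$. It therefore maps $Z_I$ onto $\lambda_0(Z_I)\oplus\lambda(Z_I)$. Then
\[
\lambda_0(Z_I)+\lambda(Z_I)=(\lambda_0+\lambda)(Z_I)
\]
has dimension at most $e_i$, so $\lambda(Z_I)\subset\lambda_0(Z_I)$. These $\lambda$ span $V_i^*$, and the claim follows.

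Fix $I$ of type $b+\one$ and put $U=\bigoplus V_i\otimes M_{I,i}$. Let $J$ be obtained from $I$ by removing one form $\lambda$, on $V_i$ say. Since $Z_J\supset Z_I$, the claim gives $M_{J,i'}=M_{I,i'}$ for all $i'$. Thus $Z_J\subset W\cap U$ and $\lambda(Z_J)=M_{I,i}$. It follows that the forms in $I$ map $W\cap U$ onto $\bigoplus_i M_{I,i}^{\,b_i+1}$, with kernel $Z_I$. Therefore
\[
z(b+\one)=\dim(W\cap U)-\sum_i(b_i+1)e_i\le\dim(W\cap U)-d^+(U)\le h(V,W).
\]
Finally, $z(a)\le z(b+\one)+(2m+1)m$. This proves the second inequality.

Now let $V$ be multiplicity free. Choose $f=\bigoplus f_i$, with $f_i:V_i\to E^{a_i}$, to have maximal rank on each of the finitely many spaces $W\cap U$. Let $U$ be the smallest subrepresentation containing $Z_0=W\cap\ker f$. For any other such map $f'$, we have $f'(Z_0)\subset f(W\cap U)$. Otherwise $f+\epsilon f'$ would have larger rank on $W\cap U$ for general $\epsilon$. The spaces $f'(Z_0)$ span $\bigoplus_{V_i\subset U}E^{a_i}$. Hence $\delta(V,W)=\dim Z_0=\dim(W\cap U)-d^+(U)$.
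\end{proof}

\begin{remark}\label{rem:skew}
Here is an unconditional example with $r>h$. It rests on the singularity of $3\times3$ skew-symmetric matrices, the standard example separating the two ranks. Let $V_0$ be irreducible with $d=3$ and $d^+=1$, for instance from a totally complex $A_4$-extension $K$. Let $p$ split completely in $K$. Let $M$ be the space $V_0$ with trivial action, let $V=V_0\otimes M$, and let $W$ be the space of alternating tensors. Then $w=d^+(V)=3$.

For $M'\subset M$ we have $W\cap(V_0\otimes M')=\bigwedge^2M'$, so $h(V,W)=0$. But each $Z(V_0\varphi)$ is a plane, and $W\cap Z(V\varphi)=\bigwedge^2Z(V_0\varphi)$ is a line. Hence $r(V,W)=1$.
\end{remark}

\section{Selmer groups over $p$-adic Lie extensions}

We prove theorem \ref{T4}. Let $H_n=H^{p^n}$, let $L_n$ be its fixed field, and put $G_n=G/H_n$. Enlarge $\Sigma$ to contain the primes ramified in $L$.

\begin{proposition}\label{prop:limit}
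Under the assumptions of theorem \ref{T4},
\[
r_L(V,W)=\lim_{n\to\infty}\frac1{|G_n|}\sum_\sigma\dim\sigma\cdot h(V\otimes\sigma,W\otimes\sigma),
\]
where $\sigma$ runs over the irreducible representations of $G_n$.
\end{proposition}

\begin{proof}
Consider the restriction map $S_W(L_n)\to S_W(L)^{H_n}$. By inflation and restriction, its kernel and cokernel are built from subquotients of the groups
\[
H^1(H_n,D^{G_L}),\qquad H^2(H_n,D^{G_L}),\qquad H^1(J_v,D_v).
\]
Here $v$ runs over the finite primes of $L_n$ above $\Sigma$, the group $J_v\subset H_n$ is an inertia group at $v$, and $D_v$ is a submodule of $D$ or of a conjugate of $D'$.

Each of these groups is cofinitely generated over $\cO$, with corank bounded independently of $n$ and $v$. Indeed, closed subgroups of the uniform group $H_n$ need at most $\dim G$ generators, and $H^2(H_n,\mathbf F_p)$ has dimension $\binom{\dim G}{2}$. In particular, $S_W(L)$ is cofinitely generated over $\cO[[H]]$, by Nakayama's lemma. The number of primes $v$ is $o(|G_n|)$, because $L\supset\Q_\infty$.

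By a theorem of Harris (\cite{Ha}; see also \cite[Theorem 2.1]{BLLS}), if $X$ is finitely generated over $\cO[[H]]$, then the $\cO$-rank of $X_{H_n}$ divided by $[H:H_n]$ tends to the rank of $X$. Using (\ref{eq:shapiro}), we obtain the stated formula with $s$ in place of $h$.

Every constituent $\pi$ of $V\otimes\sigma$ satisfies $\sigma\subset V^*\otimes\pi$, so $\dim\pi\ge(\dim\sigma)/d$. Hence $V\otimes\sigma$ has at most $d^2$ constituents. By propositions \ref{prop:generic} and \ref{prop:hall}, the difference between $s$ and $h$ for $V\otimes\sigma$ is bounded independently of $\sigma$.

It remains to show that $\sum_\sigma\dim\sigma=o(|G_n|)$. If $k_n$ is the number of conjugacy classes of $G_n$, this sum is at most $\sqrt{k_n|G_n|}$. The ratio $k_n/|G_n|$ is the proportion of commuting pairs in $G_n$. It tends to the Haar measure of the set of commuting pairs in $G$. An element has an open centralizer only if it lies in the kernel of the adjoint representation. That kernel has infinite index, since the Lie algebra is not abelian. So the measure is zero, by Fubini's theorem.
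\end{proof}

To evaluate the limit we use the following lemma, a variant of the Harder--Narasimhan argument. For subspaces $A_1,A_2\subset V$ and a real number $\beta$, put
\[
\mu(V;A_1,A_2)=\max_U\big(\dim(U\cap A_1)+\dim(U\cap A_2)-\beta\dim U\big),
\]
the maximum being taken over subrepresentations.

\begin{lemma}\label{lem:tensor}
For every Artin representation $\sigma$,
\[
\mu(V\otimes\sigma;A_1\otimes\sigma,A_2\otimes\sigma)=\dim\sigma\cdot\mu(V;A_1,A_2).
\]
\end{lemma}

\begin{proof}
The subrepresentations $U\otimes\sigma$ give the inequality $\ge$. For an arbitrary subspace $U\subset V$, put
\[
\phi(U)=\frac1{|\Delta|}\sum_{g\in\Delta}\big(\dim(U\cap gA_1)+\dim(U\cap gA_2)\big)-\beta\dim U .
\]
This function is $\Delta$-invariant, and $\phi(U+U')+\phi(U\cap U')\ge\phi(U)+\phi(U')$. So there is a unique largest subspace maximizing $\phi$, and it is a subrepresentation. Thus $\phi(U)\le\mu(V;A_1,A_2)$ for all subspaces $U$.

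Let $U'$ be a subrepresentation of $V\otimes\sigma$. A complete flag in the vector space $\sigma$ filters $U'$, with graded pieces $U_1,\dots,U_{\dim\sigma}\subset V$. For every $g$ we have
\[
\dim\big(U'\cap(A_j\otimes\sigma)\big)=\dim\big(U'\cap(gA_j\otimes\sigma)\big)\le\sum_i\dim(U_i\cap gA_j).
\]
Averaging over $g$ bounds the value at $U'$ by $\sum_i\phi(U_i)$, which proves the inequality $\le$.
\end{proof}

\begin{proof}[Proof of theorem \ref{T4}]
In case (a), $c$ acts trivially on each $\sigma$, so $(V\otimes\sigma)^-=V^-\otimes\sigma$. Apply lemma \ref{lem:tensor} with $A_1=W$, $A_2=V^-$ and $\beta=1$. It gives $h(V\otimes\sigma,W\otimes\sigma)=\dim\sigma\cdot h(V,W)$. Since $\sum(\dim\sigma)^2=|G_n|$, proposition \ref{prop:limit} gives the result.

In case (b), take $A_1=W$, $A_2=0$ and $\beta=\frac12$, and write $\mu=\mu(V;W,0)$. For a representation $M$, let $t(M)$ be the sum of $|\tr\pi(c)|$ over its constituents $\pi$, counted with multiplicity. Every subrepresentation $U\subset M$ satisfies $|d^+(U)-\frac12\dim U|\le\frac12t(M)$. So the lemma gives
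\[
\big|h(V\otimes\sigma,W\otimes\sigma)-\dim\sigma\cdot\mu\big|\le\tfrac12\,t(V\otimes\sigma).
\]
Let $\widetilde G_n=\Gal(KL_n/\Q)$, and let $c_n$ be the size of the conjugacy class of $c$ in this group. Then $c_n\to\infty$ by assumption. The representation $V\otimes E[G_n]$ embeds in $d$ copies of $E[\widetilde G_n]$. By the Cauchy--Schwarz inequality and the orthogonality relations,
\[
\sum_\sigma\dim\sigma\cdot t(V\otimes\sigma)\le d\sum_{\pi}\dim\pi\cdot|\tr\pi(c)|\le\frac{d\,|\widetilde G_n|}{\sqrt{c_n}},
\]
where $\pi$ runs over the irreducible representations of $\widetilde G_n$. The right side is $o(|G_n|)$, because $|\widetilde G_n|\le|\Delta|\,|G_n|$. Proposition \ref{prop:limit} now gives $r_L(V,W)=\mu$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BLLS} N. Bergeron, P. Linnell, W. L\"uck, R. Sauer, \emph{On the growth of Betti numbers in $p$-adic analytic towers}, Groups Geom. Dyn. 8 (2014), 311--329.
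\bibitem{BMP} A. Betina, A. Maksoud, A. Pozzi, \emph{The eigencurve at crystalline points with scalar Frobenius and Gross--Stark regulators}, arXiv:2502.00876.
\bibitem{Br} A. Brumer, \emph{On the units of algebraic number fields}, Mathematika 14 (1967), 121--124.
\bibitem{DeM} H. Derksen, V. Makam, \emph{Polynomial degree bounds for matrix semi-invariants}, Adv. Math. 310 (2017), 44--63.
\bibitem{DM} M. Dimitrov, A. Maksoud, \emph{$\mathcal L$-invariants of Artin motives}, arXiv:2205.09719.
\bibitem{FR} M. Fortin, C. Reutenauer, \emph{Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank}, S\'em. Lothar. Combin. 52 (2004).
\bibitem{Gr} R. Greenberg, \emph{Iwasawa theory for $p$-adic representations}, Adv. Stud. Pure Math. 17 (1989), 97--137.
\bibitem{GV} R. Greenberg, V. Vatsal, \emph{Iwasawa theory for Artin representations I}, arXiv:1806.05659.
\bibitem{Ha} M. Harris, \emph{Correction to: $p$-adic representations arising from descent on abelian varieties}, Compositio Math. 121 (2000), 105--108.
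\bibitem{Lo} L. Lov\'asz, \emph{Singular spaces of matrices and their application in combinatorics}, Bol. Soc. Brasil. Mat. 20 (1989), 87--99.
\bibitem{M1} A. Maksoud, \emph{Th\'eorie d'Iwasawa des motifs d'Artin et des formes modulaires de poids 1}, arXiv:1811.05368.
\bibitem{M2} A. Maksoud, \emph{On generalized Iwasawa main conjectures and $p$-adic Stark conjectures for Artin motives}, arXiv:2103.06864.
\bibitem{M3} A. Maksoud, \emph{On the rank of Leopoldt's and Gross's regulator maps}, arXiv:2201.08203.
\bibitem{MR} B. Mazur, K. Rubin, \emph{Diophantine stability}, Amer. J. Math. 140 (2018), 571--616.
\bibitem{MT} B. Mazur, J. Tate, \emph{Refined conjectures of the ``Birch and Swinnerton-Dyer type''}, Duke Math. J. 54 (1987), 711--750.
\bibitem{NSW} J. Neukirch, A. Schmidt, K. Wingberg, \emph{Cohomology of Number Fields}, 2nd ed., Springer, 2008.
\bibitem{Roy} D. Roy, \emph{Matrices whose coefficients are linear forms in logarithms}, J. Number Theory 41 (1992), 22--47.
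\bibitem{Sh} R. Shimizu, \emph{The pro-$p$ anabelian geometry of number fields with a complex prime}, arXiv:2612.29355.
\end{thebibliography}

\end{document}
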